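# The Leading Quantum Correction to the Finite-Size Scaling Function of the Ferromagnetic Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite-size scaling function of the magnetization of the ferromagnetic Heisenberg chain is the same for every spin $S$, and we determine its leading correction. Up to an error $O(T^{1-\varepsilon})$, the quantum chain behaves as a classical chain whose moment and stiffness are both multiplied by $\mu=1-\zeta(1/2)\sqrt{T/(4\pi JS)}$. This holds for periodic and open chains and for all nonlinear susceptibilities. For the linear susceptibility it extends to the thermodynamic limit.

## 1. Introduction

A ferromagnetic chain does not order at positive temperature. Its correlation length grows like $1/T$, so the length of the chain matters at low temperatures. We consider
$$\mathcal H=-\frac J{S^2}\sum_i\mathbf S_i\cdot\mathbf S_{i+1}-\frac hS\sum_{i=1}^LS_i^z,\qquad J>0,\tag{1.1}$$
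with magnetization $m=\langle\sum_iS_i^z\rangle/(SL)$ and scaling variables $x=Jh/T^2$, $y=J/(TL)$.

Nakamura, Hatano and Takahashi [1–3] conjectured that $m$ tends to a function $\tilde m(x,y)$ independent of $S$. They calculated its first and third derivatives at $x=0$ for $S=\infty$, and compared them with numerical data for $S=1/2$ and $1$. Their extrapolation assumed corrections of order $\sqrt T$.

Takahashi, Nakamura and Sachdev [4] identified the classical function with that of a rotor:
$$\tilde m=y\,\partial_x\log\mathcal Z,\qquad \mathcal Z^{\rm peri}=\operatorname{Tr}e^{(\Delta/2+xn_z)/y},\qquad \mathcal Z^{\rm open}=\langle1,e^{(\Delta/2+xn_z)/y}1\rangle .\tag{1.2}$$
Here $\Delta$ is the Laplacian on the unit sphere. For quantum chains, [4,5] rely on a scaling argument.

Corrections of order $\sqrt T$ to the linear susceptibility have been predicted by spin-wave approximations, for the infinite chain [6,7] and for its boundary term [8]. On the rigorous side, Napiórkowski and Seiringer [9] obtained the leading $T^{3/2}$ term of the free energy. The scaling function enters the free energy at order $T^2$, and its first correction at order $T^{5/2}$.

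We prove the conjecture together with this correction. Define
$$\mu=1-\zeta(\tfrac12)\sqrt{\frac T{4\pi JS}}=1+0.4119\ldots\sqrt{\frac T{JS}} .\tag{1.3}$$

**Theorem 1.** Fix $S$, $J$, $\varepsilon>0$ and either boundary condition. As $T\to0$,
$$m(T,h,L)=\mu\,\tilde m(\mu^2x,\mu y)+O(T^{1-\varepsilon}),\tag{1.4}$$
uniformly for $x$ in compact subsets of $\mathbb R$ and $y$ in compact subsets of $(0,\infty)$. The formula may be differentiated any number of times in $x$.

Let $\chi_n$ and $\tilde\chi_n$ be the Taylor coefficients of $m$ in $h$ and of $\tilde m$ in $x$. Then
$$\frac{T^{2n}}{J^n}\chi_n=\tilde\chi_n(y)-\zeta(\tfrac12)\sqrt{\frac T{4\pi JS}}\,\bigl[(2n+1)\tilde\chi_n(y)+y\tilde\chi_n'(y)\bigr]+O(T^{1-\varepsilon}).\tag{1.5}$$
For $n=3$ this proves the form of the leading correction assumed in [3] and gives its coefficient.

**Theorem 2.** For the open chain and any $c>0$, uniformly in $L\ge c/T$,
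$$\chi_1=\frac{2J}{3T^2}\Bigl\{\mu^3\bigl[1-\mu y\,(1-e^{-1/(\mu y)})\bigr]+O(T^{1-\varepsilon})\Bigr\}.\tag{1.6}$$

Letting $L\to\infty$ proves the first two terms of Takahashi's formula [6] for every $S$. The factor $\mu^4$ of the $1/L$ term agrees with the conjecture of [8].

The proof uses the fact that a fully polarized block, slightly longer than the thermal wavelength, decouples its two sides. This gives a renewal equation on the sphere, similar in spirit to Ornstein–Zernike theory [10].

In §2 we derive a transfer operator from this equation. In §3 we determine its stiffness and moment. We prove the theorems in §4 and discuss them in §5. The appendices prove the two lemmas stated in §2.1.

## 2. Transfer Operator of the Quantum Chain

### 2.1 Notation and basic estimates

Write each spin as the symmetric part of $d=2S$ spins $1/2$, placed on *sub-sites* $u$. Let $\mathsf T_{uv}$ exchange two of them, and put $\beta=J/(ST)$. At $h=0$ the Boltzmann weight is proportional to $e^{-\beta H}$, where
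$$H=\frac1d\sum_{(uv)}(1-\mathsf T_{uv}).\tag{2.1}$$
The sum runs over pairs of sub-sites on neighbouring sites. All averages below are at $h=0$. Removing a bond lowers $H$, so the partition functions of open chains satisfy $Z_{a+b}\le Z_aZ_b$.

We fix a small $\varepsilon>0$ and use the following conventions.

- $X\lesssim Y$, or $X=O_*(Y)$, means $|X|=O(\beta^{C\varepsilon}Y)$ with $C$ independent of $\varepsilon$. It suffices to prove the theorems with errors $O_*(\beta^{-1})$.
- A quantity is *negligible* if it is smaller than every power of $1/\beta$. We write $\eta$ for such quantities and $\doteq$ for equality up to them.
- $R$ is the even integer nearest to $\beta^{1/2}(\log\beta)^{3/4}$, and $K=\lfloor\beta^\varepsilon\rfloor$.
- A *block* is an interval of $R$ sites. A *cell* $I$ is an interval of between $R$ and $2R$ sites, and $\boldsymbol\sigma_I=(S|I|)^{-1}\sum_{i\in I}\mathbf S_i$.
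- A chain of length $\ell$ is *short* if $\ell\le\beta^{1/2+A_0\varepsilon}$ for a fixed $A_0\ge2$. The exponents $C$ may depend on $A_0$. We put $\mathcal N=S\ell-j$, where $j$ is the total spin.

Let $P_B$ project on the maximal total spin of an interval $B$, and put $Q_B=1-P_B$. On a half-block, let $p_n$ project on the state with all spins along the unit vector $n$. With $dn$ normalized,
$$(SR+1)\int p_n\,dn=P_{\text{half-block}},\qquad(2SR+1)\int p_n\otimes p_n\,dn=P_{\rm block}.\tag{2.2}$$

**Lemma 1** (Appendix A). Short chains have the following properties.

(a) $Z_\ell\le C\ell e^{C\ell/\sqrt\beta}$. The states with $\mathcal N>N_*$ have negligible total weight, for some $N_*\lesssim1$.

(b) If the chain is open and $\ell\ge R$, its two end half-blocks satisfy $\langle PP'\rangle\ge\beta^{-o(1)}$.

(c) In an open chain, let two cells be at least $KR$ from each other and from the ends, with centres a distance $r$ apart. Then $\langle\boldsymbol\sigma_I\cdot\boldsymbol\sigma_{I'}\rangle=\mu^2-r/(\beta S)+O_*(\beta^{-1})$.

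(d) For a ring with $\ell\ge KR$, there is $\alpha$ independent of $\ell$ such that
$$\log Z^{\rm peri}_\ell=\alpha\ell+\log(2\beta S\mu/\ell)+O_*(\beta^{-1}).$$

**Lemma 2** (Appendix B). The following trace-norm bounds hold in chains of any length.

(a) If $H'$ is $H$ without the middle bond of a block $B$, then $\|(e^{-\beta H}-e^{-\beta H'})P_B\|_1\le\eta\operatorname{Tr}e^{-\beta H'}$.

(b) For $K$ consecutive blocks, $\|e^{-\beta H}Q_1\cdots Q_K\|_1\le\eta Z_{KR}Z''$. Here $Z''$ is the partition function of the remaining sites.

### 2.2 Pinned chains

For an operator $A$ on an open chain of length $\ell\ge R$, define
$$G_\ell[A](n,n')=(2SR+1)\operatorname{Tr}\bigl[Ae^{-\beta H}p_np'_{n'}\bigr],\qquad \Psi_\ell[A](n)=(2SR+1)^{1/2}\operatorname{Tr}\bigl[Ae^{-\beta H}p_n\bigr].$$
Here $p$ and $p'$ act on the two end half-blocks. We regard $G_\ell[A]$ as an integral operator on the sphere, and omit $[A]$ when $A=1$.

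The kernel $G_\ell$ is nonnegative and depends only on the angle $\theta$ between $n$ and $n'$. It multiplies harmonics of degree $l$ by a number $G_\ell^{(l)}$, which vanishes for $l>SR$. The function $\Psi_\ell$ is constant, and $G_\ell^{(0)}\le\Psi_\ell\le CZ_\ell$. For short chains, Lemma 1(b) gives
$$\beta^{-1/2-\varepsilon}Z_\ell\le G^{(0)}_\ell\le CZ_\ell/R .\tag{2.3}$$

**Lemma 3.** For short chains there are $N_1\lesssim1$ and $\theta_0\lesssim\beta^{-1/4}$ with the following properties. Let $\Theta_n$ project on states with at most $N_1$ sub-spins flipped relative to $n$. If $\|A\|\le\beta$, then $|G_\ell[A](n,n')|\le\eta Z_\ell$ for $\theta>\theta_0$, and
$$\int|G_\ell[A](n,n')|\,dn'\lesssim(\|A\Theta_n\|+\eta)\,G^{(0)}_\ell,\qquad|\Psi_\ell[A](n)|\lesssim(\|A\Theta_n\|+\eta)\,\Psi_\ell .\tag{2.4}$$

*Proof.* The projection on states with $N$ flips and $\mathcal N\le N_*$ commutes with all permutations of sub-spins. It therefore has constant diagonal in the configuration basis. Its rank is at most $(d\ell)^{N_*}$, so its trace against $p_n$ is at most $(d\ell)^{N_*}e^{-NR/(2\ell)}$. This is negligible for $N>N_1=\beta^\varepsilon N_*\ell/R$. By Lemma 1(a), we may replace $e^{-\beta H}p_n$ by $\Theta_ne^{-\beta H}p_n\Theta_n$, with an error $\eta Z_\ell$ in trace norm.

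In the state $p'_{n'}$ the number of flips is binomial with mean $SR\sin^2(\theta/2)$. Hence $\|\Theta_np'_{n'}\|$ is negligible once this mean exceeds $4N_1$. This defines $\theta_0$.

Each multiplet has at most $N_1+1$ states in the range of $\Theta_n$, so $\operatorname{Tr}\Theta_ne^{-\beta H}\lesssim\beta^{-1/2}Z_\ell$. Also $\|(2SR+1)\int p'_{n'}f(n')\,dn'\|\le2\|f\|_\infty$. Together with (2.3) and Lemma 1(b), these bounds give (2.4). ∎

Put $\nu=l(l+1)$. The Legendre function $\mathcal P_\nu(\theta)={}_2F_1(-l,l+1;1;\sin^2\frac\theta2)$ is entire in $\nu$. It equals $1+O(|\nu|\theta^2)$ when $|\nu|\theta^2\le1$. Thus for short chains
$$G^{(l)}_\ell=G^{(0)}_\ell\bigl(1+O(\nu\theta_0^2+\eta)\bigr).\tag{2.5}$$

### 2.3 Renewal equation

Take $K$ consecutive blocks on which $A$ acts trivially. To the right of $e^{-\beta H}$ insert
$$1=\sum_{k=1}^KQ_1\cdots Q_{k-1}P_k+Q_1\cdots Q_K .$$
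By Lemma 2(b), the last term can be dropped. By Lemma 2(a) and (2.2), the $k$th term is the operator product of the kernels of the two pieces separated by the middle bond of block $k$. Each error is $\eta$ times the product of the partition functions of the pieces. We call this step *scanning*.

Scanning from a pinned end, with blocks centred at $R,2R,\dots$, gives
$$G_\ell[A]=\sum_{k=1}^Kw_kG_{\ell-kR}[A]+\text{error},\qquad w_k=G_{kR}[Q_1\cdots Q_{k-1}].\tag{2.6}$$
Here $A$ is held fixed relative to the far end. The same equation holds for $\Psi$. It also holds for $A=1$ and $\ell\in\{R,2R,\dots,KR\}$, with $G_0=1$ and $G_\ell=0$ for $\ell<0$.

The kernels $w_k$ are nonnegative. Define $q_k$ and $\lambda>0$ by
$$q_k(\nu)=\lambda^{-kR}\int_{\theta\le\theta_0}w_k\,\mathcal P_\nu\,dn',\qquad\sum_{k=1}^Kq_k(0)=1 .$$
Since $Z_R\ge R$, (2.3) gives $w_1^{(0)}\ge\beta^{-\varepsilon}$, and so $\lambda^R\gtrsim1$. Some $q_k(0)$ is at least $1/K$, and $w_k\le G_{kR}$ pointwise. Lemma 1(a) then gives $\lambda^R\lesssim1$. Therefore $q_1(0)\gtrsim1$.

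The kernel $w_1$ is at most $2SR+1$. Half of its mass thus lies where $\sin^2\theta\gtrsim\beta^{-1/2}$. Martin's inequality [11], $|\mathcal P_\nu|\le(1+\nu\sin^2\theta)^{-1/4}$ for integer $l$, now gives
$$1-\sum_k|q_k(\nu)|\gtrsim\min(\nu\beta^{-1/2},1).\tag{2.7}$$

*From here until the appendices, every trace over $\ell$ sites is multiplied by $\lambda^{-\ell}$.* We claim that
$$Z_\ell\le\beta^C\qquad(\ell\le2\beta^2).\tag{2.8}$$

Induction in (2.6) gives $G^{(0)}_{kR}\le1+k\eta$ for $k\le K$. Indeed, the weights sum to at most one, and (2.3) bounds each partition function in the error by $\beta G^{(0)}$. Lemma 1(a) and submultiplicativity then give (2.8) for $\ell\le(K+1)R$.

For larger $\ell$, let $Z^*=\max_{\ell'<\ell}Z_{\ell'}$. Equation (2.6) writes $\Psi_\ell$ as an average of earlier values plus $O(\eta Z^*)$, so $\Psi_\ell\le\beta^C+\eta Z^*$. Scanning from a free end gives $Z_\ell\le\beta^C\max_{\ell'<\ell}\Psi_{\ell'}+\eta Z^*$. This closes the induction. All scanning errors are therefore negligible for lengths up to $2\beta^2$.

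We solve (2.6) with $F(z,\nu)=\sum_kq_k(\nu)z^k$. Write $1-F(z,0)=(1-z)\Phi(z)$. Then:

- $\Phi(1)\ge1$;
- $|\Phi'|\le CK^2$ for $|z|\le1+1/K$;
- $|\Phi(z)|\ge q_1(0)|1-z|/2$ in the unit disc.

Hence $|\Phi|\gtrsim1$ on a disc $|z|\le1+\delta$ with $1/K\ge\delta\gtrsim1$. On this disc $|F(z,\nu)-F(z,0)|\le C|\nu|\theta_0^2$.

Rouché's theorem gives $\nu_0\gtrsim\beta^{1/2}$ such that, for $|\nu|\le2\nu_0$, the function $1-F$ has exactly one zero $z=e^{RE(\nu)}$ in the disc. The function $E$ is analytic and $E(0)=0$. Its derivative $e_1=E'(0)$ is the mean of $\sin^2(\theta/2)$ divided by the mean of $kR$, so $\beta^{-1}\lesssim e_1\lesssim\beta^{-1}$. For real $\nu\ge0$, the Taylor coefficients of $1/(1-F)$ are
$$c(\nu)e^{-kRE(\nu)}+O\bigl(\beta^C(1+\delta)^{-k}\bigr),\qquad\frac1{2K}\le c(\nu)\le2 .$$

Let $\mathcal C$ and $\mathcal D$ act on harmonics as $c(\nu)$ and $e^{-E(\nu)}$. It follows that there is a multiple $g\lesssim\beta^{1/2}$ of $R$, with $g\ge4KR$, such that
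$$G_{\ell+R}[A]\doteq\mathcal D^RG_\ell[A]\qquad(\nu\le\nu_0)\tag{2.9}$$
whenever $A$ acts trivially on the first $g/2$ of the $\ell$ sites.

We decrease $\nu_0$, keeping $\nu_0\gtrsim\beta^{1/2}$, so that $g|E|\le1$ and $|E'/e_1-1|\le1/4$ for $|\nu|\le2\nu_0$. By (2.5) we may also assume $G^{(l)}_{g+1}>0$ for $\nu\le\nu_0$. By (2.7), the components with $\nu>\nu_0$ are negligible once the trivial stretch is longer than some $g_1\lesssim\beta^{1/2}$.

### 2.4 Gluing

**Lemma 4.** The following hold for lengths up to $2\beta^2$ and $\|A\|,\|A'\|\le1$, on degrees with $\nu\le\nu_0$.

(a) If $A$ acts on the first $a$ sites and $A'$ on the last $b$ sites, then
$$G_{a+g+b}[A\otimes A']\doteq G_{a+g}[A]\,G_g^{-1}\,G_{g+b}[A'].$$
The same holds with free ends, using $\Psi$.

(b) $G_\ell\doteq\mathcal C\mathcal D^\ell$ for every $\ell\ge g$.

(c) On a ring, let $A$ act trivially within distance $g+g_1$ of a bond $o$. Then $\operatorname{Tr}[Ae^{-\beta H}]\doteq\operatorname{Tr}(G_L[A]\mathcal C^{-1})$, where the ring is opened at $o$.

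In (a), the intermediate degree must also satisfy $\nu\le\nu_0$. A product of $k$ spin components changes $l$ by at most $k$, so this will always be the case.

*Proof.* (a) Scan with blocks centred at $a+R,a+2R,\dots$. By (2.9), the right factor of the $k$th term is $\mathcal D^{-kR}G_{g+b}[A']$. The total is thus $\mathcal L\,G_{g+b}[A']$, with $\mathcal L$ independent of $b$ and $A'$. The case $b=0$ identifies $\mathcal L$.

(b) For multiples of $R$ this is the solution of (2.6). For $0\le a\le R$ put $\gamma(a)=G^{(l)}_{g+a}e^{aE(\nu)}/G^{(l)}_g$. Then $\gamma(R)\doteq1$ and $\gamma(1)>0$, while (a) gives $\gamma(a+1)\doteq\gamma(a)\gamma(1)$. Hence $\gamma\doteq1$, and (2.9) extends the result to all lengths.

(c) Scan from $o$. The $k$th term is the trace of a pinned kernel whose last $kR$ sites carry $Q^{(k)}=Q_1\cdots Q_{k-1}$. Only $\nu\le\nu_0$ contributes. By (a) and (2.9), the sum is
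$$\operatorname{Tr}(G_L[A]G_g^{-1}\mathcal L),\qquad\mathcal L=\sum_kG_{g+kR}[Q^{(k)}]\,\mathcal D^{-kR}.$$
The same scan in a pinned chain of length $2g$ gives $G_{2g}\doteq\mathcal LG_g$. Thus $G_g^{-1}\mathcal L\doteq\mathcal C^{-1}$. ∎

## 3. Stiffness and Moment

### 3.1 Stiffness

**Proposition 1.** Put $\xi=\beta S\mu=\mu J/T$. For $l\lesssim1$,
$$E(\nu)=\frac{\nu}{2\xi}\bigl(1+O_*(\beta^{-1})\bigr).$$

*Proof.* Choose $L_0\lesssim\beta^{1/2}$ larger than $4(g+g_1)$ and $\beta^\varepsilon/(e_1\nu_0)$. Consider rings with $L_0\le L\le2L_0$. Lemma 4 and Euler–Maclaurin summation in $l+\frac12$ give
$$Z^{\rm peri}_L\doteq\sum_{\nu\le\nu_0}(2l+1)e^{-LE(\nu)}=\mathcal I+\frac13+O(Le_1),\qquad\mathcal I=\int_0^{\nu_0}e^{-LE(\nu)}d\nu .$$
The remainder is bounded in this way because the $j$th derivative of $e^{-LE}$ is $O((Le_1)^je^{-Le_1\nu/2})$. Note that $Le_1\lesssim\beta^{-1/2}$.

The inverse function $\nu(E)=\sum_{j\ge1}a_jE^j$ has $a_1=1/e_1$ and $|a_j|\le a_1(C/(e_1\nu_0))^{j-1}$. Termwise integration gives $\mathcal I\sim\sum_jj!\,a_jL^{-j}$, an expansion in the parameter $1/(Le_1\nu_0)\le\beta^{-\varepsilon}$. With $s=\lceil1/\varepsilon\rceil$ terms,
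$$\log\frac{L\mathcal I}{a_1}=\sum_{j=1}^s\gamma_j\Bigl(\frac{L_0}L\Bigr)^j+O(\beta^{-1}),\qquad\gamma_1=\frac{2a_2}{a_1L_0}.$$

Put $\gamma=\max_j|\gamma_j|$. Then $1/(3\mathcal I)=L/(3a_1)+O_*(\beta^{-1/2}\gamma+\beta^{-1})$. Comparison with Lemma 1(d) gives, for some $\alpha'$ and all these $L$,
$$\alpha'L+\log\frac{a_1}{2\xi}+\sum_{j=1}^s\gamma_j\Bigl(\frac{L_0}L\Bigr)^j=O_*(\beta^{-1}+\beta^{-1/2}\gamma).$$
The functions $t,1,t^{-1},\dots,t^{-s}$ are linearly independent on $[1,2]$. Each coefficient therefore obeys the bound on the right. Thus $\gamma\lesssim\beta^{-1}$ and $a_1=2\xi(1+O_*(\beta^{-1}))$.

For $l\lesssim1$ we have $E\lesssim\beta^{-1}$. The terms $j\ge2$ of $\nu(E)$ then have relative size $O_*(\beta^{-1})$. ∎

### 3.2 Moment

A *cluster* is a product $A=\sigma^z_{I_1}\cdots\sigma^z_{I_k}$ of $k\le\log\beta$ cells lying in an interval of length $O_*(\beta^{1/2})$. Take the smallest such interval and add $g$ sites on both sides, obtaining a chain of length $\ell$. On degrees $l\lesssim1$ define
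$$\hat A=G_\ell^{-1/2}G_\ell[A]G_\ell^{-1/2}.$$
By Lemma 4, inside a longer chain the cluster acts as $\hat A$ placed at its midpoint. A distance $r$ between midpoints acts as $\mathcal D^r$.

**Proposition 2.** We have $\hat A=n_z^k+O_*(\beta^{-1/2})$. On a short chain, $\Psi_\ell[A]=\Psi_\ell\,(n_z^k+O_*(\beta^{-1/2}))$. For $k=1$,
$$\hat A=\mu\,n_z+O_*(\beta^{-1}).\tag{3.1}$$

*Proof.* Write $\sigma^z_I=n_z+a_\parallel+a_\perp$, with
$$a_\parallel=n_z(n\cdot\boldsymbol\sigma_I-1),\qquad a_\perp=(\hat z-n_zn)\cdot\boldsymbol\sigma_I .$$
On states with at most $N_1+k$ flips, these have norms $O_*(\beta^{-1/2})$ and $O_*(\beta^{-1/4})$. Each changes the number of flips by at most one. Hence
$$A\Theta_n=\Bigl(n_z^k+n_z^{k-1}\sum a_\perp\Bigr)\Theta_n+O_*(\beta^{-1/2}).$$

Apply $G_\ell[A]$ to a function $f$ of degree $l\lesssim1$, and expand $f(n')$ about $n$. The terms of total order one in $a_\perp$ and the transverse part of $n'$ vanish by rotation symmetry about $n$. By Lemma 3, the higher terms are $O_*(\beta^{-1/2})G^{(0)}_\ell\|f\|$. With (2.5) this proves the first claim. The claim for $\Psi$ follows in the same way.

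For $k=1$ the cell is centred in its chain. The vector kernel $G_\ell[\boldsymbol\sigma_I](n,n')$ is then rotation covariant and symmetric in $n,n'$. So it has the form $\mathcal A(\theta)(n+n')/2$.

Take its scalar product with $n$ and use Lemma 3. Up to negligible terms, $\mathcal A=G_\ell+\mathcal A_1$, where $\mathcal A_1$ is supported on $\theta\le\theta_0$ and $\int|\mathcal A_1|\,dn'\lesssim\beta^{-1/2}G_\ell^{(0)}$. Therefore $\mathcal A_1^{(l)}=\mathcal A_1^{(0)}+O_*(\beta^{-1})G^{(0)}_\ell$.

The matrix element of $\hat A$ between degrees $l$ and $l+1$ is that of $n_z$, multiplied by
$$\frac{\mathcal A^{(l)}+\mathcal A^{(l+1)}}{2\,(G_\ell^{(l)}G_\ell^{(l+1)})^{1/2}}=\mu_I+O_*(\beta^{-1}),\qquad\mu_I=1+\frac{\mathcal A_1^{(0)}}{G^{(0)}_\ell}.$$
Here we used (2.5) and the fact that the arithmetic and geometric means agree to second order. Note that $\mu_I=1+O_*(\beta^{-1/2})$.

Finally, place two cells of this length in a short open chain, at least $g$ from each other and from the ends. Lemma 4 and Proposition 1 give
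$$\langle\boldsymbol\sigma_I\cdot\boldsymbol\sigma_{I'}\rangle=\mu_I^2e^{-r/\xi}+O_*(\beta^{-1})=\mu_I^2-\frac r{\beta S}+O_*(\beta^{-1}).$$
Lemma 1(c) shows that $\mu_I=\mu+O_*(\beta^{-1})$. ∎

## 4. Finite-Size Scaling Functions

Let $c\beta\le L\le\beta^2$, and partition the chain into cells. Let $n(r)$ be Brownian motion on the sphere with generator $\Delta/(2\xi)$ and uniform initial law. For the ring, condition it on $n(L)=n(0)$.

We show that any $k\le\log\beta$ cells with centres $r_i$, repetitions allowed, satisfy
$$\Bigl\langle\prod_{i=1}^k\sigma^z_{I_i}\Bigr\rangle=\mu^k\,\mathbb E\prod_{i=1}^kn_z(r_i)+
\begin{cases}O_*(\beta^{-1})&\text{if the cells are separated,}\\O_*(\beta^{-1/2})&\text{in all cases.}\end{cases}\tag{4.1}$$
Here *separated* means at least $g$ from each other and from any free end. We group the cells into clusters by joining those closer than $g$.

### 4.1 Periodic boundary condition

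One gap between clusters is longer than $L/(2\log\beta)$. By (2.7) and (2.9), only degrees $l\lesssim1$ survive across it, and hence in every gap. Lemma 4 gives
$$\Bigl\langle\prod_i\sigma^z_{I_i}\Bigr\rangle\doteq\frac{\operatorname{Tr}(\hat A_1\mathcal D^{t_1}\cdots\hat A_s\mathcal D^{t_s})}{\operatorname{Tr}\mathcal D^L},$$
where the $t_j$ are the distances between midpoints.

By Proposition 1, $\mathcal D^t=e^{t\Delta/(2\xi)}+O_*(\beta^{-1})$ uniformly in $t\ge0$. By Proposition 2, we may replace each $\hat A_j$ by the corresponding rotor factors. The replacement costs $O_*(\beta^{-1})$ for a single cell. It costs $O_*(\beta^{-1/2})$ for a larger cluster, whose diameter is $O_*(\beta^{1/2})$. All factors have norm at most $1+O_*(\beta^{-1/2})$, so these errors add. This proves (4.1) for the ring.

### 4.2 Open boundary condition

Cells linked to a free end by gaps shorter than $g$ form a boundary cluster $A_0$, which may be empty. Let $\ell_0$ be the length from that end to $g$ sites beyond the cluster. Lemma 4 gives
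$$\Bigl\langle\prod_i\sigma^z_{I_i}\Bigr\rangle\doteq\langle v,\mathcal D^{t_0}\hat A_1\cdots\hat A_s\mathcal D^{t_s}v'\rangle,\qquad v=\frac{c(0)^{1/2}}{\Psi_{\ell_0}}\,\mathcal C^{-1/2}\mathcal D^{-\ell_0}\Psi_{\ell_0}[A_0],\tag{4.2}$$
with $v'$ defined likewise at the other end. Only degrees $l\le k$ occur.

If $A_0=1$, then $v=1$ exactly. If $A_0$ contains $k_0$ cells, then $v=n_z^{k_0}+O_*(\beta^{-1/2})$ by Proposition 2 and (2.5). The replacements of §4.1 now prove (4.1).

### 4.3 Proof of Theorem 1

Put $Y=\sum_iS_i^z/(SL)=\sum_I(|I|/L)\sigma_I^z$, and let $\bar n=L^{-1}\int_0^Ln_z(r)\,dr$. Expand $Y^k$ and use (4.1).

The tuples that are not separated have total weight $O_*(\beta^{-1/2})$, so their errors contribute $O_*(\beta^{-1})$. The sum over centres is a midpoint rule for a piecewise smooth integrand. Its error is $O_*(R^2/\beta^2)$ on distinct cells and $O_*(R/\beta)$ on repeated cells. Hence
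$$\langle Y^k\rangle=\mu^k\,\mathbb E\,\bar n^k+O_*(\beta^{-1})\qquad(k\le\log\beta).$$

Since $\|Y\|\le1$, the terms $k>\log\beta$ of the exponential series are negligible. Uniformly for $t$ in compact subsets of $\mathbb C$,
$$\langle e^{tY}\rangle=\mathbb E\,e^{t\mu\bar n}+O_*(\beta^{-1})=\frac{\mathcal Z(\mu^2yt,\mu y)}{\mathcal Z(0,\mu y)}+O_*(\beta^{-1}).$$
The last step is the Feynman–Kac formula with $L/\xi=1/(\mu y)$.

The field commutes with $H$, so $m=\partial_t\log\langle e^{tY}\rangle$ at $t=x/y$. For real $t$, both generating functions are at least $1$. Cauchy's estimates give (1.4) and its derivatives. ∎

### 4.4 Proof of Theorem 2

We first show that, for all lengths,
$$Z_aZ_b\le\beta^{C_0}Z_{a+b}.\tag{4.3}$$
For $R\le\ell\le2\beta^2$ we have $G^{(0)}_\ell\ge\beta^{-C}$. This follows from Lemma 4(b) when $\ell\ge g$. For smaller $\ell$ it follows from (2.3) and $Z_g\le Z_\ell Z_{g-\ell}$. Hence $\Psi_\ell$ and $Z_\ell$ are also at least $\beta^{-C}$. With (2.8) this gives (4.3) for $a+b\le\beta^2$.

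We continue by induction on $a+b$. If $a>\beta$, scan the chain of length $a$ from the end that is to be joined. By the induction hypothesis the errors are negligible relative to $Z_a$. So $Z_a\le\beta^C\Psi_{a-kR}$ for some $k\le K$, with $C$ independent of $C_0$. If $b>\beta$, find $k'$ in the same way.

In the joined chain, keep only the term in which these two blocks are polarized. Lemma 2(a) and the induction hypothesis give
$$Z_{a+b}\ge\tfrac12\Psi_{a-kR}\,G^{(0)}_{(k+k')R}\,\Psi_{b-k'R}\ge\beta^{-C}Z_aZ_b .$$
If $b\le\beta$, one cut suffices, and the last two factors are replaced by $\Psi_{kR+b}$. Again $C$ is independent of $C_0$, so the induction closes.

Now let $L>\beta^2$, and take two cells within distance $\beta^{1+\varepsilon}$. On each side where the chain continues for more than $\beta^{3/2}$ sites, scan toward the cells, starting $\beta$ sites away. By (4.3), the errors are negligible relative to $Z_L$. The outer pieces are nonnegative constant functions. The correlation is thus a convex combination of expressions (4.2) for chains shorter than $\beta^2$, with the vector $1$ at each cut end. So (4.1) holds for these pairs at every $L$.

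Distant pairs are controlled by the complex rotation of Koma and Tasaki [12]. Conjugate by $\exp(\sum_r\phi_rS_r^z)$, where $\phi$ has slope $\kappa$ between $i$ and $j$ and is constant elsewhere. The Hermitian part of $H$ changes by at most $C\kappa^2|i-j|$. By (B.2) and isotropy,
$$|\langle S^z_iS^z_j\rangle|\le Ce^{-(\kappa-C\beta\kappa^2)|i-j|}.$$
With $\kappa$ a small multiple of $1/\beta$, distances above $\beta^{1+\varepsilon}$ contribute negligibly.

Summing (4.1) gives
$$T\chi_1=\frac{\mu^2}{3L}\int_0^L\!\!\int_0^Le^{-|r-r'|/\xi}\,dr\,dr'+O_*(1),$$
which is (1.6). ∎

## 5. Discussion

The quantity $S(1-\mu)$ is the magnon density minus its classical, equipartition value. It renormalizes the moment and the stiffness by the same factor. The shifted moment already appears in the spin-wave formulas of [6,7]. The theorems show that it gives the entire $\sqrt T$ correction, at every finite $x$ and $y>0$. In particular, no boundary moment and no higher-derivative term enters at this order.

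The correction depends on $S$ only through $T/(JS)$. This agrees with the scaling hypothesis of [4,5], whose quantum parameter is $JS/T$.

We have not determined the term of order $T$. We have also not treated the nonlinear susceptibilities with $L\to\infty$ at fixed $T$.

## Appendix A: Spin Waves on Short Chains

### A.1 Cutoffs

Put $a=A_0\varepsilon$. In this appendix we drop the restriction to symmetric states on each site. A site of spin less than $S$ costs energy at least $1$, so the added states lie above the cutoff introduced below.

Writing an exchange as a product along a path gives
$$1-\mathsf T_{uv}\le C\ell\sum_{e\in\text{path}}(1-\mathsf T_e).\tag{A.1}$$
Since $\sum_{u<v}(1-\mathsf T_{uv})=\mathcal N(d\ell+1-\mathcal N)$, we obtain $\mathcal N\le C\ell^2H$, as in [13]. There are at most $(d\ell)^N$ multiplets with $\mathcal N=N$. Hence $\operatorname{Tr}e^{-\beta H/8}\le C\ell$ for $\ell\le\beta^{1/2-a}$. This proves Lemma 1(a) for such lengths.

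Splitting a short chain into such pieces gives $\operatorname{Tr}e^{-\beta H/8}\le\exp(C\beta^{2a}\log\beta)$. Put
$$E_0=\beta^{-1+3a},\qquad N_*=\lceil\beta^{6a}\rceil .$$
States with $H\ge E_0/2$ or $\mathcal N>N_*$ then have negligible total weight. From now on, $\ell\ge\beta^{1/2-a}$ and $N\le N_*$.

### A.2 Comparison with free bosons

Consider symmetric functions of $N$ sub-sites. Let $H_0$ be the sum of $N$ one-particle copies $h_0$ of (2.1). Let $\mathcal J$ restrict to distinct sub-sites. Its range is the sector with $N$ flips, which contains one vector from each multiplet with $\mathcal N\le N$. Following Dyson [14],
$$H\mathcal J=\mathcal J(H_0+V),\qquad Vf=\frac1d\sum_{i<j}\mathbf 1(u_i\sim u_j)\,\nabla_i\nabla_jf .\tag{A.2}$$
Here $u\sim v$ denotes a pair in (2.1). For $(u_i,u_j)=(u,v)$, we have $\nabla_i\nabla_jf=f(u,u)+f(v,v)-2f(u,v)$.

We need two estimates. First, let $\hat n_u$ count a flip at $u$. Every $\varphi$ in the sector satisfies
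$$\sum_{(uv)}\|\hat n_u\hat n_v\varphi\|^2\le\frac{CN^2}\ell\|\varphi\|^2+CN\ell\,\langle\varphi,H\varphi\rangle .\tag{A.3}$$
To see this, name the pair so that at least $\ell/3$ sites lie beyond $v$. For $v'$ on one of them,
$$\|\hat n_u\hat n_v\varphi\|\le\|\hat n_u\hat n_{v'}\varphi\|+\|(1-\mathsf T_{vv'})\hat n_u\varphi\| .$$
Apply (A.1) along a path avoiding $u$. Then average over $v'$ and use $\sum_u\hat n_u=N$.

Second, let $\Pi_0$ project on $H_0\le E_0$. A one-particle function of energy at most $E_0$ is a combination of $O_*(1)$ plane waves with $|k|\lesssim\beta^{-1/2}$. On the range of $\Pi_0$, each constraint $u_i=u_j$ or $u_i\sim u_j$ therefore gains a factor $O_*(\beta^{-1/4})$ in norm. Each gradient gains $O_*(\beta^{-1/2})$. Thus $\mathcal B=\Pi_0\mathcal J\Pi_0=1+O_*(\beta^{-1/2})$ on this range, and
$$\|V\Pi_0\|\lesssim\beta^{-5/4},\qquad\|\Pi_0V\Pi_0\|\lesssim\beta^{-3/2},\qquad\|\Pi_0(1-\mathcal J)V\Pi_0\|\lesssim\beta^{-2}.\tag{A.4}$$

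Define the isometry $\mathcal U=\mathcal J\Pi_0\mathcal B^{-1/2}$. Put $\Pi=\mathcal U\mathcal U^*$, and let $\Pi^\perp$ be its complement in the sector. By (A.2),
$$\mathcal U^*H\mathcal U=\mathcal B^{1/2}\bigl(H_0+\mathcal B^{-1}\Pi_0\mathcal JV\Pi_0\bigr)\mathcal B^{-1/2}=H_0+O_*(\beta^{-3/2}).\tag{A.5}$$

For arbitrary $f$ we have $\|Vf\|\lesssim\|H_0f\|$, and $Vf$ is supported on adjacent pairs. The resolvent identity and (A.3) give
$$\|(H+E_0)^{-1}\mathcal J-\mathcal J(H_0+E_0)^{-1}\|\lesssim\beta^{-1/4}/E_0 .$$
A unit vector $\varphi$ in the range of $\Pi^\perp$ has $\Pi_0\varphi=0$. So $\langle\varphi,(H+E_0)^{-1}\varphi\rangle\le(\frac12+o(1))/E_0$, and Jensen's inequality gives $\langle\varphi,H\varphi\rangle\ge E_0/2$.

For such $\varphi$ and $f=\Pi_0f$, (A.2)–(A.4) give
$$|\langle\varphi,H\mathcal Jf\rangle|=|\langle\varphi,Vf\rangle|\lesssim\beta^{-1}\langle\varphi,H\varphi\rangle^{1/2}\|f\| .$$
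Therefore
$$H\ge\Pi H\Pi+\tfrac12\Pi^\perp H\Pi^\perp-O_*(\beta^{-2}),\qquad\Pi^\perp H\Pi^\perp\ge\tfrac12E_0\Pi^\perp.\tag{A.6}$$

Let $Y_N$ be the trace of $e^{-\beta H}$ in the sector. By (A.6) and min–max, it equals the trace for $\Pi H\Pi$ on the range of $\Pi$, times $1+O_*(\beta^{-1})$. Expand the middle expression in (A.5) in a Dyson series. Hölder's inequality bounds its terms, and (A.4) gives
$$Y_N=Y_N^0\bigl(1-\beta\langle V\rangle_0+O_*(\beta^{-1})\bigr),\qquad\beta\langle V\rangle_0=O_*(\beta^{-1/2}).\tag{A.7}$$
The index $0$ refers to free bosons with the cutoff $\Pi_0$. Counting the states in each multiplet gives
$$Z\doteq(d\ell+1)Y_{N_*}-2\sum_{N<N_*}(Y_{N_*}-Y_N).\tag{A.8}$$

The Gibbs state of $\Pi H\Pi$ has relative entropy $O_*(\beta^{-1})$ with respect to the Gibbs state of the sector. By Pinsker's inequality and (A.5), the latter is within $O_*(\beta^{-1/2})$ in trace norm of the free state carried by $\mathcal U$. The multiplet dimensions that matter are $d\ell(1+O_*(\beta^{-1/2}))$. Thus averages of rotation-invariant operators can be computed in this free state at $N=N_*$, with an error $O_*(\beta^{-1/2})$ times their norm in the sector.

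### A.3 The free gas and proof of Lemma 1

At $N=N_*$ the cutoffs can be removed with negligible error. The nonzero modes then form a Gaussian state with partition function $Y^0$ and covariance
$$\Gamma=(e^{\beta h_0}-1)^{-1}=(\beta h_0)^{-1}+\psi(\beta h_0),\qquad\psi(w)=\frac1{e^w-1}-\frac1w .$$
Modes that are not constant on each site have energy at least $1$ and are negligible. The others have energy $\omega_k=2-2\cos k$.

The function $\psi(\beta\omega_k)$ is analytic and bounded for $|\operatorname{Im}k|\le c\beta^{-1/2}$. Its kernel therefore decays like $e^{-c|i-j|/\sqrt\beta}$, using images for open chains. The substitution $q=2\sin(k/2)$ gives
$$n_*:=\int_{-\pi}^\pi\psi(\beta\omega_k)\frac{dk}{2\pi}=\frac{\zeta(1/2)}{\sqrt{4\pi\beta}}+O(\beta^{-1})=S(1-\mu)+O(\beta^{-1}).\tag{A.9}$$

For an interval $B$ with $|B|\ge R/2$, let $P_B^0$ project on states with no boson in the zero-sum functions on $B$. Fix which particles lie in $B$, and the positions of the others. Then $P^0_B$ projects on the constant function, while $P_B\mathcal J$ projects on its restriction to distinct sub-sites. Hence
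$$\|P_B\mathcal J-\mathcal JP_B^0\|\le CN/\sqrt{|B|}\lesssim\beta^{-1/4}.\tag{A.10}$$

For disjoint intervals, $\langle\prod P_B^0\rangle_0=1/\det(1+\Gamma')$, where $\Gamma'$ is the compression of $\Gamma$ to their zero-sum functions. On one interval, $\Gamma'\le(\beta h_B)^{-1}$, where $h_B$ is the operator $h_0$ of that interval alone. Therefore
$$\det(1+\Gamma')\le2\prod_{j\ge1}\Bigl(1+\frac{C|B|^2}{\beta j^2}\Bigr)\le Ce^{C|B|/\sqrt\beta}.\tag{A.11}$$

*(a)* Apply (A.11) to the whole chain, which bounds $Y^0$, and use (A.7) and (A.8).

*(b)* By Fischer's determinant inequality and (A.11), the free probability is at least $e^{-CR/\sqrt\beta}=\beta^{-o(1)}$. By (A.10), the spin probability differs from it by $O_*(\beta^{-1/4})$.

*(c)* The operator
$$1-\boldsymbol\sigma_I\cdot\boldsymbol\sigma_{I'}=\frac1{2S^2|I||I'|}\sum_{u\in I,\,v\in I'}(1-\mathsf T_{uv})$$
has norm $O_*(\beta^{-1/2})$ in the sector. Its quadratic form on $\mathcal Jf$ differs from its free analogue on $f$ only by terms containing a collision. For $f=\Pi_0f$ these are $O_*(\beta^{-1})\|f\|^2$.

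The free expectation is the mean over $i\in I$ and $j\in I'$ of
$$S^{-1}\langle\delta_i-\delta_j,\Gamma(\delta_i-\delta_j)\rangle\doteq S^{-1}\bigl(|i-j|/\beta+2n_*\bigr).$$
Now use (A.9).

*(d)* On the ring, in terms of boson operators,
$$V=d^{-1}\sum_ib_i^*b_{i+1}^*(b_{i+1}-b_i)^2 .$$
The zero mode does not enter its diagonal elements. By Wick's theorem, $\langle V\rangle_0$ is $O(\ell)$ times the square of $\ell^{-1}\sum_{k\ne0}\omega_k/(e^{\beta\omega_k}-1)\lesssim\beta^{-3/2}$. So $\beta\langle V\rangle_0\lesssim\beta^{-3/2}$ at $N=N_*$. Equations (A.7) and (A.8) then give
$$Z^{\rm peri}_\ell=Y^0\,(d\ell+1-2\bar N)\bigl(1+O_*(\beta^{-1})\bigr),$$
where $\bar N$ is the mean number of bosons in nonzero modes.

We use $\prod_{k\ne0}\omega_k=\ell^2$ and $\sum_{k\ne0}\omega_k^{-1}=(\ell^2-1)/12$. The remaining summands, $\psi(\beta\omega_k)$ and $\log[\beta\omega_k/(1-e^{-\beta\omega_k})]$, are analytic in the strip. For $\ell\ge KR$, their sums over all $k$ equal the corresponding integrals up to negligible errors. Hence
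$$\log Y^0\doteq\alpha_0\ell+\log(\beta/\ell^2),\qquad\bar N\doteq\ell n_*+\frac12+\frac{\ell^2-1}{12\beta},$$
with $\alpha_0$ independent of $\ell$. It follows that
$$\log(d\ell+1-2\bar N)=\log(2\ell S\mu)-\frac\ell{12\beta S\mu}+O_*(\beta^{-1}),$$
which proves (d). ∎

## Appendix B: Cutting the Chain at a Polarized Block

Let $B$ be an interval of at most $3R$ sites. Let $u,v$ lie at distance at least $R/3$ from its complement. We first prove that, for $0<\tau\le\beta$,
$$\|(1-\mathsf T_{uv})e^{-\tau H}P_B\|_{\beta/\tau}\le\eta Z^{\tau/\beta},\tag{B.1}$$
where $\|\cdot\|_p$ is the Schatten norm. We use
$$\|e^{X+iX'}\|_p\le\|e^X\|_p\qquad(X,X'\text{ Hermitian}),\tag{B.2}$$
which follows from the Trotter formula and Hölder's inequality.

We work on the full sub-spin space and add exchanges within each site to $H$. The bounds below are independent of their rate. Letting that rate tend to infinity recovers the spin-$S$ chain.

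The operator $e^{-\tau H}$ is the expectation of a product of exchanges occurring at Poisson times [15]. Commute $1-\mathsf T_{uv}$ through this product. The pair $(u,v)$ moves as two tagged particles. If both remain in $B$, then $P_B$ annihilates the result.

Decompose at the first time $s$ at which a tag leaves $B$. The operator in (B.1) becomes an integral over $s$ of at most $\beta^C$ terms
$$\mathcal K_s\,W\,e^{-(\tau-s)H}P_B,\qquad\|W\|\le2 .$$
Here $\mathcal K_s$ is a block of $e^{-s\tilde H}$, and $\tilde H$ describes the spins together with two tags killed on leaving $B$. In this block one tag has moved at least $R/3-1$ sites.

Permutation operators have nonnegative traces, so $\operatorname{Tr}e^{-\beta\tilde H}\le(d|B|)^2Z$. Following Davies [16], conjugate $\tilde H$ by $e^{\kappa\phi}$, where $\phi$ is the distance of that tag from its starting site. The Hermitian part of the result is at least $\tilde H-2(\cosh\kappa-1)$. By (B.2),
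$$\|\mathcal K_s\|_{\beta/s}\le\beta^Ce^{-\kappa(R/3-1)+C\beta\kappa^2}Z^{s/\beta}.$$
Take $\kappa$ to be a small multiple of $R/\beta$. The exponential becomes $e^{-c(\log\beta)^{3/2}}$, and Hölder's inequality gives (B.1).

*Proof of Lemma 2(a).* Duhamel's formula gives
$$(e^{-\beta H'}-e^{-\beta H})P_B=\int_0^\beta e^{-(\beta-\tau)H'}(H-H')e^{-\tau H}P_B\,d\tau .$$
Apply (B.1), Hölder's inequality and $Z\le\operatorname{Tr}e^{-\beta H'}$. ∎

*Proof of Lemma 2(b).* Let $B_j^+$ be block $j$ together with its two neighbours. Put $D=\lceil\beta^{2\varepsilon/3}\rceil$ and $t=(\log\beta)^2$. Define
$$X=\sum_{j=2,\,2+D,\,\dots;\ j<K}P_{B_j^+},\qquad Q=Q_1\cdots Q_K .$$

The operator $Q_j$ equals $\sum_{u<v\in B_j}(1-\mathsf T_{uv})$ multiplied on the left by a contraction. So (B.1) also bounds $Qe^{-\tau H}P_{B_j^+}$. Duhamel's formula and monotonicity of the trace give
$$\operatorname{Tr}Qe^{-\beta H}\le\operatorname{Tr}e^{-\beta H-tX}+\eta Z\le Z''\operatorname{Tr}_{KR}e^{-\beta H-tX}+\eta Z .$$
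The last trace is over the short open chain formed by the $K$ blocks.

On this chain, $X$ is rotation invariant, so it suffices to work in the sector $N=N_*$. There $X\ge\frac12\Pi X\Pi-K\Pi^\perp$, and $tK\ll\beta E_0$. Use (A.5), (A.6) and (A.10), followed by the Peierls and Golden–Thompson inequalities. With $X^0=\sum_jP^0_{B_j^+}$, this gives
$$\operatorname{Tr}_{KR}e^{-\beta H-tX}\le CZ_{KR}\bigl[\operatorname{Prob}_0(X^0=0)+e^{-t/2}\bigr]+\eta .$$

On an open chain, $h_0^{-1}$ has no matrix elements between zero-sum functions on disjoint intervals. The off-diagonal blocks of $\Gamma'$ therefore come only from $\psi(\beta h_0)$, and they have trace norm $O(e^{-D})$. The determinants for all subsets of the intervals factorize with this relative accuracy.

There are only about $\beta^{\varepsilon/3}$ intervals, so the error remains negligible after inclusion–exclusion. By (A.11),
$$\operatorname{Prob}_0(X^0=0)\le\bigl(1-\beta^{-o(1)}\bigr)^{c\beta^{\varepsilon/3}}+\eta,$$
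which is negligible.

Finally, $\|e^{-\beta H}Q\|_1^2\le Z\operatorname{Tr}Qe^{-\beta H}$ and $Z\le Z_{KR}Z''$. ∎
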